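# Strong computable type without minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Hoyrup proved that a compact space which is minimal for a $\Sigma^0_2$ topological invariant has strong computable type, and asked whether the converse holds. We answer this in the negative with a two-dimensional absolute retract which has strong computable type and properly contains a copy of itself. We also determine how non-uniform strong computable type can be: the associated computational problems have a greatest Weihrauch degree, which we identify, and a one-dimensional continuum attains it.

## 1. Introduction

A nonempty compact subset $Y$ of the Hilbert cube $Q$ is *co-computably enumerable* (co-c.e.) if an algorithm can exhaust its complement by rational open sets. It is *computable* if an algorithm can approximate it to any precision in the Hausdorff metric. The implication

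$$Y\text{ co-c.e.}\ \Longrightarrow\ Y\text{ computable}\tag{1}$$

is false in general, but the topology of $Y$ can force it. Miller [10] proved (1) for spheres in Euclidean space. Iljazović [8] used higher-dimensional chains to extend this to locally computable metric spaces, and later treated closed manifolds [9]. A compactum $X$ has *computable type* if (1) holds for every homeomorphic copy of $X$ in $Q$. It has *strong computable type* if this remains true relative to every oracle.

Amir and Hoyrup [2] gave a common explanation of such results. A *topological invariant* is a class of compacta closed under homeomorphism. A compactum is *minimal* for an invariant if it belongs to the class and none of its proper compact subsets does. They proved:

(i) if $X$ is minimal for an invariant which is $\Sigma^0_2$ in the hyperspace of $Q$, then $X$ has strong computable type;

(ii) in that case one algorithm, allowed finitely many mind changes, turns a co-c.e. description of any copy of $X$ into a computable description.

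They left open whether the converse of (i) holds, expecting that it does not [2, Section 1.1]. We settle this question and determine what remains of (ii) without minimality.

(a) There is a two-dimensional compact absolute retract $T$ which has strong computable type and is homeomorphic to a proper subset of itself. Thus $T$ is minimal for no invariant, of any complexity.

(b) There is a one-dimensional continuum $W$ with strong computable type for which the conclusion of (ii) fails as badly as possible. Computing copies of $W$ is Weihrauch equivalent to computing the limits of arbitrary monotone sequences, given only the promise that these limits are computable from the input. The corresponding problem for every other space with strong computable type reduces to it.

Our starting point is the method of [8]: a finite amount of advice fixes an essential configuration on the set, and this configuration cannot survive the deletion of any small piece. Section 3 puts the method in cohomological form and constructs $T$ and $W$. Section 4 contains the computability arguments and the main results, Theorems 4.2 and 4.4.

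## 2. Preliminaries

A *compactum* is a nonempty compact metrizable space. We give $Q=[0,1]^{\mathbb N}$ the metric
$$d(y,z)=\sum_{i\ge0}2^{-i-1}|y_i-z_i|,$$
and fix an effective list $(\alpha_n)$ of its rational points of finite support.

A *basic open set* is a product of relatively open rational intervals, all but finitely many equal to $[0,1]$. A *polyhedral set* is a finite union of closed rational boxes, possibly degenerate, in some $[0,1]^m$, multiplied by the remaining factors of $Q$. Polyhedral sets are closed under finite unions, finite intersections and removal of a basic open set. The cohomology groups of polyhedral pairs, and the maps induced by inclusions, can be computed by integer linear algebra.

Let $Y\subseteq Q$ be a compactum. An *upper name* of $Y$ is an enumeration of basic open sets with union $Q\setminus Y$. A *full name* gives each number $d(\alpha_n,Y)$ to any precision. So $Y$ is co-c.e., respectively computable, if it has a computable upper, respectively full, name. The following facts are standard; see [6].

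**Proposition 2.1.**

1. From an upper name of $Y$ one can compute a decreasing sequence of polyhedral sets with intersection $Y$, and nondecreasing rational sequences converging to the numbers $d(\alpha_n,Y)$.
2. A full name of $Y$ can be computed from an upper name together with an enumeration of the basic open sets which meet $Y$.
3. The maximum of any coordinate on $Y$ can be computed from a full name. ∎

**Lemma 2.2.** *Let compacta $Y_s\subseteq Q$ be given by full names. Suppose that every point of $Y_{s+1}$ is within $4^{-s}$ of $Y_s$, and that some subsequence of $(Y_s)$ converges to $Y$ in the Hausdorff metric. Then an upper name of $Y$ can be computed uniformly from the given names.*

*Proof.* For $t\ge s$, every point of $Y_t$ is within $2\cdot4^{-s}$ of $Y_s$. The same is therefore true of every point of $Y$. Enumerate the basic open sets whose closure has distance greater than $2\cdot4^{-s}$ from $Y_s$ for some $s$. They miss $Y$, and convergence along the subsequence shows that they cover $Q\setminus Y$. ∎

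A problem $F$ is *Weihrauch reducible* to a problem $G$, written $F\le_{\mathrm W}G$, if from any instance of $F$ one can compute an instance of $G$, and from the original instance and any solution of the new one, a solution of the original. Problems computable with finitely many mind changes are exactly those reducible to closed choice on $\mathbb N$ [5]. We consider two problems.

- $\mathsf{Comp}_X$: given an upper name of a copy of $X$ in $Q$, produce a full name of that copy.
- $\mathsf{Sup}$: given rationals $p(n,s)\in[0,1]$, nondecreasing in $s$, such that the reals $x_n=\sup_s p(n,s)$ form a computable sequence relative to $p$, produce each $x_n$ to any precision.

We use Čech cohomology with integer coefficients [12]. If $U$ is open in a compactum $Y$, then $H^n_c(U)=\check H^n(Y,Y\setminus U)$. For open $O\subseteq U$ there is an exact sequence

$$H^{n-1}_c(U\setminus O)\to H^n_c(O)\to H^n_c(U)\to H^n_c(U\setminus O).\tag{2}$$

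We call its middle map *extension*, and say that the classes in the image are *carried by* $O$.

We also use *continuity*: the cohomology of the intersection of a decreasing sequence of compact pairs is the direct limit of their cohomology groups. Finally, a map from a compactum to the circle is null-homotopic if and only if it pulls the generator of $H^1$ back to zero.

## 3. Tests, a telescope and a Warsaw loop

Let us recall why the chains of [8] approximate an $n$-cell. One first fixes rational neighbourhoods of its opposite faces. If an inner link of a fine chain missed the cell, the remaining links would give partitions between opposite faces with empty intersection, which is impossible. Thus the faces form an essential configuration which needs every part of the cell.

This argument concerns one chosen configuration. It does not prevent a proper subset from carrying another configuration of exactly the same kind, and we exploit this freedom.

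The next definition is a cohomological version of the argument. It is close to the homological proof of Miller [10], and to the criteria in terms of maps to spheres and local cycles in [2, 3]. We regard it as a convenient formulation of those ideas.

**Definition 3.1.** A *test* on a compactum $X$ consists of open sets $U',U$ with $\overline{U'}\subseteq U$ and a finitely generated subgroup $G\subseteq H^n_c(U')$, for some $n$, on which extension to $H^n_c(U)$ is injective.

The test *detects* an open set $O$ if some nonzero element of $G$ is carried by $O\cap U'$. We call $X$ *finitely tested* if there are finitely many tests such that every nonempty open set is detected by one of them.

The condition on graphs in the next lemma is the one used for two-dimensional complexes in [1].

**Lemma 3.2.** *Suppose an open set $U\subseteq X$ is an open cone over a finite graph $L$, where $L$ has no isolated vertices and each of its edges lies on a cycle. Let $U'$ be the open subcone of half the radius. Then $(U',U,H^2_c(U'))$ is a test which detects every open set meeting $U'$.*

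*Proof.* The closure of $U'$ is a compact subcone of $U$. By (2), removing the vertex does not change $H^2_c$. Hence
$$H^2_c(U')\cong H^2_c\bigl(L\times(0,\tfrac12)\bigr)\cong H^1(L),$$
and extension to $H^2_c(U)$ is an isomorphism.

An open set meeting $U'$ contains a rectangle $J\times(\sigma,\tau)\subseteq U'$, where $J$ is an open interval inside an edge of $L$. The generator of $H^2_c$ of this rectangle corresponds to the cocycle dual to that edge. Its class is nonzero, because the edge lies on a cycle. ∎

We now construct the first space. Let $\varphi:\mathbb R/\mathbb Z\to\mathbb R/\mathbb Z$ be the piecewise linear map whose lift on $[0,1]$ rises from $0$ to $3$ and then falls to $1$. It has degree one, so it is a homotopy equivalence.

Take circles $\Gamma_0,\Gamma_1,\dots$, and let $C_k$ be the mapping cylinder of $\varphi:\Gamma_{k+1}\to\Gamma_k$. Glue the cylinders along their common circles, and let $T$ be the one-point compactification of the resulting telescope.

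There is a height function $t:T\to[0,\infty]$ with $t^{-1}(k)=\Gamma_k$, under which $C_k\setminus\Gamma_k$ is the product $(\mathbb R/\mathbb Z)\times(k,k+1]$. For finite $\tau\geq0$ put
$$T_\tau=\{t\ge\tau\},\qquad U_\tau=\{t>\tau\}.$$
Both sets contain the point $\infty$.

**Proposition 3.3.** *Every $T_\tau$ is contractible. The space $T$ is a two-dimensional absolute retract, homeomorphic to its proper subset $T_1$.*

*Proof.* Shifting the indices gives $T\cong T_1$.

The inclusion $\Gamma_{k+1}\subseteq C_k$ is a homotopy equivalence and an inclusion of polyhedra. Hence $T_k$ strongly deformation retracts onto $T_{k+1}$. Perform these deformations for $k,k+1,\dots$ on successive time intervals converging to $1$, and send everything to $\infty$ at time $1$.

Points of $T_j$ stay in $T_j$ throughout, and all points lie in $T_j$ from some time less than $1$ onwards. Since the $T_j$ form a neighbourhood base at $\infty$, this is a continuous contraction of $T_k$. For $k<\tau<k+1$, the set $T_\tau$ deformation retracts onto $T_{k+1}$, so it is contractible too.

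Away from $\infty$ the space is locally a two-dimensional polyhedron. Thus $T$ is two-dimensional, contractible and locally contractible. A finite-dimensional compactum with the last two properties is an absolute retract [4]. ∎

**Proposition 3.4.** *The space $T$ is finitely tested.*

*Proof.* We first treat a neighbourhood of $\Gamma_0$. A point of $\Gamma_0$ other than $0$ has five preimages under $\varphi$, and $\varphi$ is a local homeomorphism at each. Its link in $T$ consists of two vertices joined by five edges.

The point $0$ also has five preimages. Three are regular and two are turning points, one in each direction. Its link consists of two vertices joined by three edges, with an additional loop at each vertex.

Lemma 3.2 therefore applies at every point of $\Gamma_0$. Finitely many of the resulting sets $U'$ cover $\Gamma_0$, and hence cover $\{t\le\delta\}$ for some $\delta>0$.

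One further test will treat all of $U_\delta$. If $0\le\sigma'<\sigma$, then $\{\sigma'\le t\le\sigma\}$ deformation retracts onto its lowest level. So $\{\sigma'<t\le\sigma\}$ has trivial compactly supported cohomology. By (2), extension
$$H^2_c(U_\sigma)\to H^2_c(U_{\sigma'})\tag{3}$$
is an isomorphism.

Next let $k<\sigma<\tau<k+1$. The complement in $U_\sigma$ of the open annulus $\{\sigma<t<\tau\}$ is the contractible compactum $T_\tau$. By (2), extension from this annulus to $U_\sigma$ is an isomorphism on $H^2_c$. Thus $H^2_c(U_\sigma)\cong\mathbb Z$, and every open rectangle in the annulus carries a generator.

Every open set meeting $U_\delta$ contains such a rectangle with $\sigma>\delta$. By (3), the triple $(U_\delta,U_0,H^2_c(U_\delta))$ is a test which detects it. ∎

The second space is modelled on the Warsaw circle, whose computable type goes back to [7]. We replace its limit segment by a space that can absorb finitely many extra circles.

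A *bouquet* is a compactum $K$ which is the union of parametrized arcs $a_0,a_1,\dots$ starting at a point $o$ and parametrized simple closed curves $b_0,b_1,\dots$ based at $o$. Any two of these meet only at $o$, and their diameters tend to zero. Matching the parametrizations gives a homeomorphism between any two bouquets.

For $r=(r_0,\dots,r_k)\in[0,1]^{k+1}$, the *$k$-th lap with reach $r$* is the following loop in $K$. Divide the time interval into $2k+2$ equal parts. On part $2n$, go out and back along $a_n|_{[0,r_n]}$, linearly in the parameter. On part $2n+1$, go once around $b_n$.

Let $I'_0<I'_1<\cdots$ be disjoint nondegenerate closed intervals in $(0,1)$ converging to $1$, and let $r^k\in[0,1]^{k+1}$. Define $\pi:(0,1)\to K$ to perform the $k$-th lap with reach $r^k$ on $I'_k$, and to equal $o$ elsewhere. Put

$$(K\times\{0\})\ \cup\ \{(\pi(u),u):0<u<1\}\ \subseteq\ K\times\mathbb R/\mathbb Z.\tag{4}$$

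This set is closed, hence compact. We call the second part its *ray*.

Let $W$ be the space (4) for a fixed bouquet, with all reaches equal to $1$ and with the intervals
$$I_k=[\,1-2\cdot4^{-k-1},\ 1-4^{-k-1}\,].$$
It is a one-dimensional continuum in which the ray is open and dense.

**Lemma 3.5.** *If $r^k_n\to1$ as $k\to\infty$ for every $n$, then the space (4) is homeomorphic to $W$.*

*Proof.* Let $\pi_W$ be the function defining $W$, and let $h$ be the homeomorphism from the bouquet of $W$ to the given bouquet. Choose an increasing homeomorphism $\lambda$ of $[0,1]$ which maps each $I_k$ linearly onto $I'_k$. Define a bijection by
$$(y,0)\mapsto(h(y),0),\qquad(\pi_W(u),u)\mapsto(\pi(\lambda u),\lambda u).$$

The distance between $h\pi_W(u)$ and $\pi(\lambda u)$ is zero for $u$ near $0$. It tends to zero as $u\to1$, because $r^k_n\to1$ for each $n$ and the diameters of the arcs tend to zero. So the bijection is continuous, and by compactness it is a homeomorphism. ∎

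**Proposition 3.6.** *The space $W$ is finitely tested. It is not homeomorphic to any proper subset of itself.*

*Proof.* Let $f:W\to\mathbb R/\mathbb Z$ be the projection, and let $\xi\in\check H^1(W)$ be the pullback of a generator.

Suppose $f$ had a lift to $\mathbb R$. We may assume that the lift is $0$ on the connected set $K\times\{0\}$. On the ray it has the form $u+m$ with $m\in\mathbb Z$. Continuity as $u\to0$ gives $m=0$, while continuity as $u\to1$ gives $m=-1$. Hence $f$ is essential and $\xi\ne0$.

The map $f$ is a homeomorphism over $(0,1)$. By naturality of extension, every open interval of the ray carries $\xi$. The ray is dense, so the single test $(W,W,\mathbb Z\xi)$ detects every nonempty open set.

For the second assertion, note that $W$ is arcwise connected and not locally connected. A proper subcontinuum $Z$ misses an interval of the ray. If $Z$ contains a terminal segment of the ray, then it contains $K\times\{0\}$, but no arc in $Z$ joins the two.

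Otherwise $Z$ misses points of the ray with $u$ arbitrarily close to $1$. Then $Z$ is a point, an arc, or a subcontinuum of the union of $K\times\{0\}$ with an initial arc of the ray. All these continua are locally connected. In neither case is $Z$ homeomorphic to $W$. ∎

## 4. Computability of co-c.e. copies

**Proposition 4.1.** *Every finitely tested compactum has strong computable type.*

*Proof.* Let $Y\subseteq Q$ be a copy of the compactum which is co-c.e. relative to some oracle. All computations below use this oracle. By Proposition 2.1 there is a computable decreasing sequence of polyhedral sets $N_s$ with intersection $Y$.

Fix one of the tests $(U',U,G)$, transported to $Y$, and let $n$ be its degree. Choose a polyhedral set $M$ which contains $Y\setminus U$ and misses $\overline{U'}$. Put $V=Y\setminus M$. Since $U'\subseteq V\subseteq U$, extension identifies $G$ with a subgroup of
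$$H^n_c(V)=\check H^n(Y,Y\cap M).$$

By continuity, some generators $g_1,\dots,g_m$ of $G$ are restrictions of classes $\tilde g_i\in H^n(N_{s_0},N_{s_0}\cap M)$ for a suitable $s_0$. The set
$$R=\Bigl\{z\in\mathbb Z^m:\ \sum z_ig_i=0\Bigr\}$$
is a subgroup of $\mathbb Z^m$, so it is finitely generated and decidable. We use $M$, $s_0$, the classes $\tilde g_i$ and generators of $R$ as finite advice.

*Accept* a basic open set $B$ if, for some $z\notin R$ and some $s\ge s_0$, the class $\sum z_i\tilde g_i$ restricts to zero in
$$H^n\bigl(N_s\setminus B,\ (N_s\cap M)\setminus B\bigr).$$
The accepted sets can be enumerated. By continuity, $B$ is accepted exactly when some nonzero element of $G$ restricts to zero in $H^n_c(V\setminus B)$.

If $B$ misses $Y$, then $V\setminus B=V$, so $B$ is not accepted. If the test detects $B\cap Y$, then a nonzero element of $G$ is carried by $B\cap V$, and $B$ is accepted by (2).

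Running this procedure for each of the finitely many tests enumerates exactly the basic open sets which meet $Y$. Proposition 2.1(2) completes the proof. ∎

**Theorem 4.2.** *The two-dimensional absolute retract $T$ has strong computable type, but it is not minimal for any topological invariant.*

*Proof.* The first assertion follows from Propositions 3.4 and 4.1. By Proposition 3.3, every invariant containing $T$ also contains its proper compact subset $T_1$. ∎

We turn to uniformity, beginning with a bound that holds for all spaces.

**Proposition 4.3.** *If $X$ has strong computable type, then $\mathsf{Comp}_X\le_{\mathrm W}\mathsf{Sup}$.*

*Proof.* Take an upper name of a copy $Y$, coded as a binary sequence. Let row $2n$ of $p$ increase to $d(\alpha_n,Y)$, and let row $2n+1$ be constantly equal to the $n$-th bit of the name.

Then $p$ computes the name. By strong computable type it also computes the sequence of distances, so it is an instance of $\mathsf{Sup}$. Any solution gives a full name of $Y$. ∎

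To show that this bound is attained, we encode an instance of $\mathsf{Sup}$ in the lengths of the arcs of a bouquet. Each program which might compute the lengths tries to build the ray, adding a lap whenever it supplies better approximations. A program which stalls leaves one extra circle, and the bouquet absorbs it. The attempts are organized by the usual priority method.

**Theorem 4.4.** *The continuum $W$ has strong computable type, and*
$$\mathsf{Comp}_W\equiv_{\mathrm W}\mathsf{Sup}.$$
*Consequently $\mathsf{Comp}_X\le_{\mathrm W}\mathsf{Comp}_W$ for every compactum $X$ with strong computable type.*

*Proof.* Propositions 3.6 and 4.1 give strong computable type. By Proposition 4.3, it remains to prove $\mathsf{Sup}\le_{\mathrm W}\mathsf{Comp}_W$.

Let $p$ be an instance with limits $x_n$, and put
$$\ell_n^s=1-\tfrac12p(n,s),\qquad \ell_n=1-\tfrac12x_n.$$
Thus $\ell_n^s$ decreases to $\ell_n\in[\frac12,1]$.

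Let $o$ be the zero point of $Q$, and let $v_n$ be the unit vector in coordinate $5n$. Let $c:[0,1]\to[0,1]^2$ travel once around the boundary of the unit square at constant speed, starting at the origin. Write $c_i(u)$ for the point of $Q$ which has $c(u)$ in coordinates $i,i+1$ and zero elsewhere. Let $S_n$ be the closed curve $c_{5n+1}$, and define
$$K_s=\bigcup_n\bigl([0,\ell_n^s]\,v_n\cup S_n\bigr),\qquad K_\infty=\bigcup_n\bigl([0,\ell_n]\,v_n\cup S_n\bigr).$$
The sets $K_s$ are uniformly computable from $p$, and they decrease to $K_\infty$.

List the partial $p$-computable functions as $(\psi_e)$. We read a value $\psi_e(k)$ as a vector $(q_0,\dots,q_k)$ of nonnegative rationals.

*The construction.* At each stage an index $e$ is idle, is retired, or owns a loop. Initially all indices are idle. A loop born at stage $b$ has the form
$$u\mapsto\pi(u)+c_{5b+3}(u),\qquad 0\le u\le1,\tag{5}$$
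where $\pi$ equals $o$ outside finitely many intervals, on which it performs laps. Let $k_e$ be the current number of laps of the loop of $e$, with $k_e=0$ if $e$ is idle.

At stage $s$, an index $e\le s$ which is not retired *requires attention* if one of the following holds.

- **(R)** Some entry $q_n$ of one of the vectors $\psi_e(0),\dots,\psi_e(k_e-1)$ exceeds $\ell_n^s$.
- **(L)** The computation $\psi_e(k_e)$ has converged within $s$ steps, and its entries satisfy $0\le\ell_n^s-q_n\le2^{-k_e}$ for all $n\le k_e$.

The least such $e$, if there is one, *acts*. First delete the loops of all larger indices, making their owners idle. If (R) holds, delete the loop of $e$ and retire $e$ permanently.

Otherwise, if $e$ is idle, give it a loop born at stage $s$ with $\pi$ constantly $o$. Then, whether or not the loop is new, insert its $k_e$-th lap on the interval $I_s$ and increase $k_e$ by one. This lap uses the segments $[0,q_n]v_n$ as its arcs. Its circles are the first terms of the following list: the existing loops of indices smaller than $e$, in order of index, followed by $S_0,S_1,\dots$.

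During the lifetime of a loop, no smaller index acts. So all the loops it traverses were born before it and remain unchanged while it exists. In particular, $\pi$ vanishes in coordinates $5b+3$ and $5b+4$ of (5). It follows that the existing loops are simple closed curves which meet each other, and meet $K_s$, only at $o$.

Let $Y_s$ be the union of $K_s$ and the loops existing at the beginning of stage $s$. These compacta are uniformly computable from $p$. We claim that

$$\text{every point of }Y_{s+1}\text{ is within }4^{-s}\text{ of }Y_s.\tag{6}$$

Shrinking $K_s$ and deleting loops add no points. A newly born circle $c_{5s+3}$ lies within $4^{-s}$ of $o$. On a new lap, $\pi(u)$ belongs to $Y_s$ by (L), and for $u\in I_s$ we have
$$d\bigl(\pi(u)+c_{5b+3}(u),\ \pi(u)\bigr)\le2(1-u)\le4^{-s}.$$
This proves (6).

*Some index acts infinitely often.* Since $p$ is an instance of $\mathsf{Sup}$, there is an index $e_0$ such that every $\psi_{e_0}(k)$ is defined and satisfies
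$$\ell_n-2^{-k-1}\le q_n\le\ell_n\qquad(n\le k).$$
This index never satisfies (R). If the indices up to $e_0$ acted only finitely often, then $k_{e_0}$ would stabilize and $e_0$ would eventually satisfy (L) at every stage. One of these indices would then act again, a contradiction.

Let $e$ be the least index which acts infinitely often. After the last action of a smaller index, the smaller indices own a fixed, possibly empty, list of loops $J_1,\dots,J_m$. From then on $e$ builds one loop, born at some stage $b$, which is never deleted and receives infinitely many laps.

No entry $q_n$ used in any of these permanent loops exceeds $\ell_n$. Otherwise its owner would eventually satisfy (R) at every stage, which would either make an index smaller than $e$ act again or retire $e$. Together with (L), this shows that the entries $q_n^k$ of $\psi_e(k)$ satisfy

$$\ell_n-2^{-k}\le q_n^k\le\ell_n.\tag{7}$$

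*The limit is a copy of $W$.* The set
$$K'=K_\infty\cup J_1\cup\dots\cup J_m$$
is a bouquet, with arcs $a_n(\theta)=\theta\ell_nv_n$ and circles $J_1,\dots,J_m,S_0,S_1,\dots$. Let $\pi:(0,1)\to K'$ consist of all the laps of the permanent loop of $e$, and put
$$Y=K'\cup\{\pi(u)+c_{5b+3}(u):0<u<1\}.$$

The map $(y,u)\mapsto y+c_{5b+3}(u)$ embeds $K'\times\mathbb R/\mathbb Z$ in $Q$. So $Y$ is a copy of a space of the form (4), with reaches $q_n^k/\ell_n$. By (7) and Lemma 3.5, it is homeomorphic to $W$.

Let $s$ be a late stage at which $e$ acts. Then $Y_{s+1}$ consists of $K_{s+1}$, the loops $J_i$ and the current loop of $e$. This loop agrees with the ray of $Y$ up to the end of $I_s$. After that, the loop stays within $4^{-s}$ of $o$, and the ray stays within $4^{-s}$ of $K'$. Hence $Y_{s+1}\to Y$ along these stages. By (6) and Lemma 2.2, we obtain an upper name of $Y$ uniformly from $p$.

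*Decoding.* On $K_\infty$, the maximum of coordinate $5n$ is $\ell_n$. On each permanent loop this coordinate is at most $\ell_n$. This follows by induction on the owner's index, since the loop traverses only earlier permanent loops, circles $S_j$, and segments $[0,q_j]v_j$ with $q_j\le\ell_j$. Therefore
$$x_n=2\Bigl(1-\max_{y\in Y}y_{5n}\Bigr).$$
By Proposition 2.1(3), any full name of $Y$ computes a solution of $p$. ∎

**Corollary 4.5.**

1. *No algorithm with finitely many mind changes solves $\mathsf{Comp}_W$, even with an oracle. In particular, $W$ is not minimal for any $\Sigma^0_2$ invariant.*
2. *If $X$ has computable type, then $\emptyset''$ can convert an index of a computable upper name of any copy of $X$ into an index of a computable full name. For $X=W$, every function performing this conversion computes $\emptyset''$.*

*Proof.* (1) By Theorem 4.4 it suffices to defeat such an algorithm for $\mathsf{Sup}$. The instances we use encode the sorting problem of [11].

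Start with all rows equal to $0$. Once rows $0,\dots,k-1$ have been raised to $1$, wait until the algorithm's current output certifies $x_k<\frac12$, and then raise row $k$ to $1$. The limit is $1^k0^\infty$ for some $k$, or $1^\infty$, so this is a valid instance.

In the first case the final output never certifies the true inequality $x_k<\frac12$. In the second case, finitely many mind changes leave a final output which certifies a false inequality. The assertion about minimality now follows from statement (ii) of the Introduction.

(2) Given an index of an upper name of $Y$, the distances $d(\alpha_n,Y)$ are uniformly $\emptyset'$-computable. It is therefore a $\Pi^0_2$ condition that a program is total and approximates these distances within $2^{-k}$ on input $(n,k)$. The oracle $\emptyset''$ can search for such a program.

Conversely, let $h$ perform the conversion for $W$. The reduction in Theorem 4.4 shows that $h$ computes, from an index of a computable instance of $\mathsf{Sup}$, an index of its solution. Taking $x_0$ to record whether a given machine halts shows that $h$ computes $\emptyset'$.

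Now, given a c.e. set $A$, let $x_n=1$ if $|A|>n$ and $x_n=0$ otherwise. This is a computable sequence, and an index for an instance converging to it can be found from an index of $A$. Using $h$, obtain an index for the sequence itself. Then $\emptyset'$ decides whether it contains a zero, that is, whether $A$ is finite. Hence $h$ computes $\emptyset''$. ∎

## 5. Conclusion

Minimality for a $\Sigma^0_2$ invariant is strictly stronger than strong computable type, and the two examples show different reasons for this. The absolute retract $T$ contains a proper copy of itself, which no invariant can distinguish from $T$. The continuum $W$ contains no such copy, but the finite advice needed to compute its copies cannot be found with finitely many mind changes. Theorem 4.4 shows that its non-uniformity is the greatest possible.

Both examples use infinitely many pieces. Our arguments do not decide whether every finite simplicial complex with computable type is minimal for a $\Sigma^0_2$ invariant, or whether an absolute retract with strong computable type can attain the degree of $\mathsf{Sup}$.
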